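\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Magic State Distillation at Nearly Quadratic Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a planar grid of qubits, the best known protocols spend $\Theta(d^3)$ qubitcycles to produce a magic state in a distance-$d$ surface code. Successive improvements have lowered the prefactor. Here we lower the exponent. We construct a factory that uses $O(d^2)$ qubits per output for $O(\log^3 d)$ code cycles, and we prove that its output error is exponentially small in $d$ for circuit-level noise below a constant threshold. The cost of $O(d^2\log^3 d)$ is optimal up to the logarithms. The factory is a crossbar of surface-code strips of logarithmic width, whose rare logical errors are caught by random parity checks and flags. The improvement is asymptotic, and our constants are far too large for present-day code distances.
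\end{abstract}

A surface-code computer~\cite{Dennis} can perform Clifford gates by lattice surgery~\cite{Horsman}. For $T$ gates, it consumes magic states $\ket m=(\ket0+e^{i\pi/4}\ket1)/\sqrt2$, which are obtained by distillation~\cite{BK}. Building on Ref.~\cite{GF}, Litinski~\cite{Litinski} showed that most patches in a factory can have a distance well below the distance $d$ of the data qubits. His main protocols cost between about $3d^3$ and $40d^3$ data-qubit cycles per state.

Later work has improved the cost at fixed error rates, most notably by cultivation~\cite{Cultivation}. Cultivation relies on post-selection against individual physical faults, so its acceptance rate falls quickly as its fault distance grows. For arbitrarily small output errors, the best scaling we know of remains the $O(d^3)$ of Ref.~\cite{RHG}. Moussa~\cite{Moussa} recently reduced the asymptotic prefactor to $45$. Planar non-Clifford gates that avoid distillation~\cite{Brown,Davydova} also occupy $\Theta(d^2)$ qubits for $\Theta(d)$ cycles. Faster schemes~\cite{Zhou,Williamson,Menon} use connections that are not local in the plane, and constant-overhead distillation~\cite{WHY} counts input states while assuming perfect Clifford gates. In this work, we show that the cubic scaling is not necessary in the plane.

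\medskip\noindent\textbf{The cost model.}
We use a square lattice with three qubits per site. Two-qubit gates act within a site or between neighboring sites. Expanding each site into a $2\times2$ cell and inserting SWAP gates turns this into an ordinary nearest-neighbor grid, which changes lengths and times by constant factors.

Every preparation, gate, idle step and measurement can fail. Any $s$ given locations all fail with probability at most $p^s$. A failure is a Pauli error or a flipped outcome, chosen independently of the measurement results. This includes independent circuit-level Pauli noise. As in the estimates of Ref.~\cite{Litinski}, classical processing is noiseless and instantaneous, and the cost is the number of qubits times the number of code cycles, per output state.

\medskip\noindent\textbf{Results.}
Table~\ref{tab:results} compares earlier protocols with the following theorem.

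\begin{theorem}
There are constants $p_0,\gamma>0$ such that the following holds for all $p\le p_0$ and all sufficiently large integers $D$. Let $\ell=\lceil\log_2D\rceil$ and $d=D\ell$. There is a factory with these properties.
\begin{enumerate}
\item It runs on $O(d^2\log d)$ qubits for $O(\log^3d)$ code cycles and delivers $\ell$ planar surface-code patches of distance $d$.
\item It accepts or rejects at the end of the run, and it accepts with probability at least $1-1/d$.
\item Suppose that accepted outputs undergo any number $N\ge0$ of further noisy cycles and one noiseless cycle, and are decoded by the matching decoder of Sec.~\ref{sec:factory}. Then their logical state is $\ket m^{\otimes\ell}$, except with probability at most $(N+1)(p/p_0)^{\gamma d}$.
\end{enumerate}
All classical processing during and after the run takes polynomial time.
\end{theorem}

Consecutive distances of this form have a ratio tending to one. At any fixed $p<p_0$, a magic state with output error $p_{\rm out}$ therefore costs
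\begin{equation}
O\!\left(\log^2(1/p_{\rm out})\,[\log\log(1/p_{\rm out})]^3\right)
\end{equation}
qubitcycles, compared to $\Theta(\log^3(1/p_{\rm out}))$ before.

\begin{table}[t]
\centering
\begin{tabular}{l|c|c|c}
Protocol & Qubits per output & Cycles & Qubitcycles per output\\ \hline
Multi-level distillation~\cite{RHG,Litinski} & $\Theta(d^2)$ & $\Theta(d)$ & $\Theta(d^3)$\\
Recursive 15-to-1~\cite{Moussa} (data qubits) & $3d^2$ & $15d$ & $45d^3$\\
Just-in-time decoding~\cite{Brown,Davydova} & $\Theta(d^2)$ & $\Theta(d)$ & $\Theta(d^3)$\\ \hline
This work & $O(d^2)$ & $O(\log^3d)$ & $O(d^2\log^3d)$\\
Lower bound (size of the output) & $\Omega(d^2)$ & $\Omega(1)$ & $\Omega(d^2)$
\end{tabular}
\caption{Scaling of the cost of non-Clifford resources for distance-$d$ surface codes with local gates in two dimensions.}
\label{tab:results}
\end{table}

\medskip\noindent\textbf{What the cost means.}
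A magic state costs as much as storing its own patch for $O(\log^3d)$ cycles. This is a vanishing fraction of the cost of one lattice-surgery CNOT. No waiting time is hidden in this count, since the decision to accept uses no later syndromes and the theorem includes $N=0$.

The result has three limitations. First, we have not optimized the constants or estimated $p_0$, and we do not improve the numbers of Refs.~\cite{Litinski,Cultivation} at practical distances. Second, the matching graph of an output patch needs some extra edges at its beginning. Third, the theorem concerns the production of magic states. Consuming one by ordinary lattice surgery still takes $\Theta(d)$ cycles.

\medskip\noindent\textbf{The main idea.}
A fresh patch is normally measured for $d$ cycles, because a run of measurement errors can hide a syndrome defect. A hidden defect amounts to an error string that extends to the boundary. We call such a string a \emph{wall}. We measure for only $\ell$ cycles and allow walls to occur. Except with a probability exponentially small in $d$, there are only $O(d/\ell)$ of them. Each is specified by $O(\ell)$ bits, so the whole pattern is specified by $O(d)$ bits. Random parity checks can therefore detect every harmful pattern, and a crossbar of thin strips measures enough of them in polylogarithmic time.

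Several ingredients are known. Thin patches, reduced temporal distances and faulty $T$ measurements come from Ref.~\cite{Litinski}. Protecting short measurements with a classical code is the idea of temporally encoded lattice surgery~\cite{CC}. We also use homomorphic CNOTs~\cite{HJY}, hashing~\cite{BDSW}, flags based on classical codes~\cite{CR,AM}, ordered matching across CNOTs~\cite{Sahay}, and asymptotically good codes with transversal $T$ gates~\cite{SanJose,LWC}. Harley and Koenig~\cite{HK} generate distant Bell pairs in the plane in constant depth by a different method. Our contribution is the crossbar and the proof that it gives full-distance magic states.

\medskip\noindent\textbf{Overview.}
Section~\ref{sec:circuit} gives the logical circuit and shows that it detects walls. Section~\ref{sec:strips} describes the operations on strips. Section~\ref{sec:factory} assembles the factory and counts its cost, and Sec.~\ref{sec:errors} bounds its errors. Appendix~\ref{app} constructs the distillation code.

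\section{Distillation circuit}
\label{sec:circuit}

We distill $k=\ell$ states in a single level, using the following code. We write $|\cdot|$ for the Hamming weight.

\begin{lemma}\label{lem:code}
There is an integer constant $\kappa$ such that, for all $1\le k\le d$, there are a length $n$ with $d+n\le\kappa d$, a linear code $\C\subseteq\F_2^k\times\F_2^n$, and exponents $a_1,\dots,a_n\in\mathbb Z_8$ with the following properties.
\begin{enumerate}
\item[(i)] Every $z\in\F_2^k$ occurs in a codeword $(z,c)$, and every codeword obeys $\sum_\nu a_\nu c_\nu\equiv|z|\pmod 8$.
\item[(ii)] If $(z,c)\in\C$ and $z\ne0$, then $|c|>d$.
\item[(iii)] If $(\zeta,o)\in\C^\perp$, a polynomial-time decoder recovers $\zeta$ from any string within distance $d$ of $o$.
\end{enumerate}
\end{lemma}

\noindent\textbf{From $\C$ to magic states.}
Consider the stabilizer state $\ket\C\propto\sum_{(z,c)\in\C}\ket z\ket c$ of $k$ \emph{output qubits} and $n$ \emph{code qubits}. Apply $T^{a_\nu}$ to code qubit $\nu$ and measure all code qubits in the $X$ basis. By (i), an outcome $o$ leaves the outputs in the state
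\begin{equation}
\sum_{(z,c)\in\C}e^{i\pi|z|/4}(-1)^{o\cdot c}\ket z .
\end{equation}
This vanishes unless $(\zeta,o)\in\C^\perp$ for some $\zeta$. In that case, it is proportional to $Z(\zeta)\ket m^{\otimes k}$, and we correct $Z(\zeta)$.

This step tolerates arbitrary errors on a set of at most $d$ code qubits. To see this, move the errors past the $T$ gates, which preserves their support, and expand them in Pauli operators. The $X$ factors only contribute signs, and the $Z$ factors flip at most $d$ outcomes. By (iii), every term leaves $Z(\zeta)\ket m^{\otimes k}$ with the same $\zeta$, namely the one returned by the decoder.

\medskip\noindent\textbf{Preparing $\ket\C$.}
Set
\begin{equation}
W=d+n,\qquad K=40\kappa,\qquad B=K\ell,\qquad \rho=\lfloor D/(50K)\rfloor,\qquad w=\lfloor\delta D\rfloor ,
\end{equation}
where $0<\delta\le1/250$ is a constant whose binary entropy is at most $1/(100K)$. The circuit is specified by a subspace $U\subseteq\F_2^D$ of dimension at most $\rho$, and by vectors
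\begin{equation}
h_{\beta i}\in\C^\perp,\qquad u_{\beta\tau j}\in U .
\end{equation}
Here $\beta\le B$ labels a \emph{batch}, $\tau\le\ell$ a \emph{step}, $i\le D$ a \emph{row} and $j\le W$ a \emph{column}. Let $H_\beta$ be the matrix with rows $h_{\beta i}$.

We refer to the output and code qubits together as \emph{variables}. They start in $\ket+$. Batch $\beta$ uses $D$ \emph{parity qubits} $(\beta,i)$ in $\ket0$, and $\ell W$ \emph{flags} $(\beta,\tau,j)$ in $\ket+$. Parity qubit $(\beta,i)$ receives a CNOT from every variable in the support of $h_{\beta i}$, and from every flag $(\beta,\tau,j)$ with $(u_{\beta\tau j})_i=1$.

The parity qubits are measured in the $Z$ basis, with outcomes $\mu_\beta\in\F_2^D$. The flags are measured in the $X$ basis, with outcomes $\varphi_{\beta\tau j}$. We accept if there are $v\in\F_2^{k+n}$ and $\lambda_\beta\in\F_2^D$ such that
\begin{align}
\mu_\beta+H_\beta v&\in U&&\text{for all }\beta,\label{eq:testX}\\
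\varphi_{\beta\tau j}&=\lambda_\beta\cdot u_{\beta\tau j}&&\text{for all }\beta,\tau,j.\label{eq:testZ}
\end{align}
Both conditions are linear systems. On acceptance, we apply $X(v)$ to the variables.

\medskip\noindent\textbf{Walls.}
In our layout, the variables and flags extend across all rows, and the parity qubits extend across all columns.

An \emph{$X$ wall} consists of a variable or flag and a row $i_0$. It flips the value of that qubit as seen by the parity qubits in rows $i>i_0$. Given a list of $X$ walls, let $e_i\in\F_2^{k+n}$ record which variables are flipped in row $i$. Let $b_{\beta i}$ be the total flip of parity qubit $(\beta,i)$ caused by walls on flags. Its outcome then changes by $h_{\beta i}\cdot e_i+b_{\beta i}$.

A \emph{$Z$ wall} consists of a parity qubit and a column $j_0$. It is a $Z$ error on that qubit which is copied only to controls in columns $j>j_0$. Let $f_{\beta j}\in\F_2^D$ record which parity qubits of batch $\beta$ carry an error in column $j$. The flag outcomes then change by $u_{\beta\tau j}\cdot f_{\beta j}$.

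\begin{lemma}\label{lem:walls}
For large $D$, one can choose $U$, $h$ and $u$ such that the following holds for every list of at most $w$ walls of each type, and every choice of at most $w$ ignored rows and at most $w$ ignored columns.
\begin{enumerate}
\item[(a)] Suppose that $\Delta\in\F_2^{k+n}$ and $\xi_\beta\in U$ satisfy
\[
h_{\beta i}\cdot(\Delta+e_i)+b_{\beta i}=(\xi_\beta)_i
\]
for all $\beta$ and all rows $i$ that are not ignored. Then there is a set of \emph{good rows}, which excludes the ignored rows and at most $D/20$ others, on which $\Delta+e_i\in\C$. The output part of $e_i$ is the same in all good rows.
\item[(b)] Suppose that vectors $\lambda_\beta$ satisfy
\[
u_{\beta\tau j}\cdot(\lambda_\beta+f_{\beta j})=0
\]
for all $\beta,\tau$ and all columns $j$ that are not ignored. Then there is a set of \emph{good columns}, which excludes the ignored columns and at most $D/20$ others, on which $f_{\beta j}$ depends only on $\beta$.
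\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be spanned by $\rho$ random vectors. There are at most $2^{D/(100K)}$ words of weight at most $w$, and each nonzero word lies in $U^\perp$ with probability $2^{-\rho}$. We can therefore fix a $U$ such that $U^\perp$ has distance greater than $w$. Now choose all $h_{\beta i}\in\C^\perp$ and $u_{\beta\tau j}\in U$ uniformly and independently.

There are $O(D^2\ell^3)<2^{3\ell}$ possible walls, and fewer than $2^{2\ell}$ rows or columns. For each type, the list of walls and the ignored set can thus be chosen in at most $2^{5\ell w}\le2^{d/50}$ ways. Note also that $B\rho\le d/50$.

(a) Condition on $u$, and fix the walls, the ignored rows, $\Delta$ and all $\xi_\beta$. If $\Delta+e_i\notin\C$, the $B$ bits $h_{\beta i}\cdot(\Delta+e_i)$ are uniform and independent. If more than $D/20$ rows that are not ignored have this property, the equations hold with probability at most $2^{-BD/20}=2^{-2\kappa d}$. There are at most $2^{\kappa d}$ choices of $\Delta$ and $2^{B\rho}$ choices of the $\xi_\beta$. The union bound gives a failure probability of at most $2^{d/25-\kappa d}$.

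For two good rows, $e_i+e_{i'}$ lies in $\C$ and has weight at most $w\le d$. Its output part vanishes by Lemma~\ref{lem:code}(ii).

(b) Fix the walls, the ignored columns and the classes of the $\lambda_\beta$ modulo $U^\perp$. There are at most $2^{B\rho}$ choices of classes. Call a pair $(\beta,j)$ exceptional if $j$ is not ignored and $\lambda_\beta+f_{\beta j}\notin U^\perp$. Each exceptional pair contributes $\ell$ independent uniform bits, one for each $\tau$. With more than $D/20$ exceptional pairs, the equations hold with probability at most $2^{-d/20}$. The union bound gives $2^{d/25-d/20}=2^{-d/100}$.

Call a column good if it is not ignored and belongs to no exceptional pair. For good $j$ and $j'$, the vector $f_{\beta j}+f_{\beta j'}$ lies in $U^\perp$ and has weight at most $w$, so it is zero.

The two failure probabilities sum to less than one for large $D$.
\end{proof}

We fix such a choice from now on.

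\medskip\noindent\textbf{The error-free circuit.}
Without errors, Eq.~\eqref{eq:testX} holds for every $v$ in the support of the final state, because the flags add an element of $U$ to $\mu_\beta$. Next, consider any set of flags in one batch whose vectors $u$ sum to zero. The product of their $X$ operators commutes with the circuit, so their outcomes have even parity. This is equivalent to Eq.~\eqref{eq:testZ}.

Lemma~\ref{lem:walls}(a) without walls shows that the solutions of Eq.~\eqref{eq:testX} form a single coset $v_0+\C$. The operators $X(v)$ with $v\in\C$ commute with the circuit and stabilize its input. Hence the variables end up in the state $X(v_0)\ket\C$, and the correction turns this into $\ket\C$.

\section{Strips and faulty $T$ measurements}
\label{sec:strips}

Sites have integer coordinates $(x,y)$, with $y$ increasing downward. The three qubits per site form three \emph{sheets}. A \emph{patch} is a rectangle in one sheet whose corners have even coordinates. Its data qubits sit where $x+y$ is even. There is an $X$ check at each site with $x$ odd and $y$ even, and a $Z$ check at each site with $x$ even and $y$ odd. Each check acts on its neighbors inside the rectangle. This is the planar surface code. Its logical operator $Z_L$ runs along any horizontal line with even $y$, and $X_L$ runs along any vertical line with even $x$.

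Row $i$ is the band $2\ell(i-1)\le y<2\ell i$, and column $j$ is the band $2\ell(j-1)\le x<2\ell j$. The logical qubits of Sec.~\ref{sec:circuit} are placed as follows. Each patch omits the last line of sites at the right and at the bottom of its region.
\begin{center}
\begin{tabular}{l|c|c|c}
Patch & Sheet & Rows & Columns\\ \hline
Output $\sigma=1,\dots,k$ & 1 & all & $(\sigma-1)D+1,\dots,\sigma D$\\
Code strip $\nu=1,\dots,n$ & 1 & all & $d+\nu$\\
Flag strip $(\beta,\tau,j)$ & 2 & all & $j$\\
Parity strip $(\beta,i)$ & 3 & $i$ & all
\end{tabular}
\end{center}
The outputs have distance $d$, and the strips have distance $\ell$. We call the patches in sheets 1 and 2 \emph{vertical}.

\medskip\noindent\textbf{CNOTs at crossings.}
A vertical patch and a parity strip overlap in a rectangle with even corners. Apply a CNOT from the vertical patch to the parity strip at every data site of this overlap.

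An $X$ check of the vertical patch that is centered in the overlap gets multiplied by the $X$ check of the strip at the same site. One that is centered outside the overlap does not meet it. Symmetrically, a $Z$ check of the strip is either unchanged or multiplied by a $Z$ check of the vertical patch. All other checks are unchanged.

A vertical $X_L$ line is copied to an $X_L$ line of the strip, and a horizontal $Z_L$ line is copied to a $Z_L$ line of the vertical patch. The operation is therefore a logical CNOT, a special case of the homomorphic gates of Ref.~\cite{HJY}. All crossings between two sheets can be operated simultaneously.

\medskip\noindent\textbf{Faulty $T$ measurements.}
We shrink each code strip to one physical qubit, following Ref.~\cite{Litinski} and the pattern of Ref.~\cite{Lodyga}. Put the origin at the top left corner of the strip and keep the qubit at $(0,0)$. Measure the qubits with $x>y$ in the $Z$ basis and all others in the $X$ basis.

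These measurements commute with $Z_L$ on the top line and with $X_L$ on the left line. The logical qubit is thus transferred to the kept qubit, up to a Pauli correction given by the outcomes on those two lines. The measurements also reveal the $Z$ checks with $x-y\ge3$ and the $X$ checks with $x-y\le-1$. We call the remaining checks \emph{open}. After all Pauli corrections, we apply $T^{a_\nu}$ to the kept qubit and measure it in the $X$ basis.

\section{The factory}
\label{sec:factory}

\noindent\textbf{Schedule.}
Patches are prepared and measured transversally. We prepare the outputs and code strips in $\ket+$, and then run the $B$ batches one after the other. Batch $\beta$ proceeds as follows.
\begin{enumerate}
\item Prepare its $D$ parity strips in $\ket0$.
\item For $\tau=1,\dots,\ell$: prepare the $W$ flag strips $(\beta,\tau,j)$ in $\ket+$, run $\ell$ code cycles on all existing patches, apply the CNOTs from these flags, and measure the flags in the $X$ basis.
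\item Together with the last flag CNOTs, apply the CNOTs from the outputs and code strips. Then measure the parity strips in the $Z$ basis.
\end{enumerate}
After the last batch, we shrink the code strips, decode, and evaluate Eqs.~\eqref{eq:testX} and~\eqref{eq:testZ} on the decoded outcomes. On acceptance, we apply $X(v)$, perform the $T$ measurements and apply $Z(\zeta)$. Pauli corrections on the outputs can be tracked in software.

The factory occupies $2\ell W\times2d=O(d^2\ell)$ sites for $B\ell^2=K\ell^3$ cycles, with $O(1)$ additional time steps per cycle. This proves part~1 of the theorem.

\medskip\noindent\textbf{Matching graphs.}
Each code cycle and each CNOT layer is a constant-depth Clifford circuit. By moving its faults to the end, we may treat it as perfect, apart from flipped outcomes and subsequent data errors.

For each patch and each error type, we use the usual matching graph~\cite{Dennis}. Its vertices are \emph{detectors}, which compare consecutive outcomes of a check. A deterministic first outcome is also a detector. So is the comparison of a last outcome with the value revealed by single-qubit measurements. A \emph{space-like} edge in layer $t$ is a data error between cycles $t-1$ and $t$. Errors before and during the single-qubit measurements form a final layer. A \emph{time-like} edge at $t$ is a flipped outcome in cycle $t$. Where there is no detector, an edge ends on a boundary. Matching returns a smallest edge set with the observed detector values. Ties are broken by a fixed rule for each patch.

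\medskip\noindent\textbf{Decoding in two stages.}
CNOTs copy $X$ errors from vertical patches to parity strips, and $Z$ errors in the opposite direction.

\emph{Stage 1} decodes the errors at their source, that is, $X$ errors on vertical patches and $Z$ errors on parity strips. The first $Z$-check outcomes of a vertical patch are random. We may therefore regard the patch as prepared in $\ket{+_L}$ and hit by an unknown $X$ string $r$. After matching, the decoder picks a string $\hat r$ whose syndrome is the corrected first outcome. The \emph{frame} at time $t$ is $\hat r$ plus the matched space-like edges up to layer $t$. Parity strips are treated in the same way, with $\ket{0_L}$ and $Z$ strings.

The frames are then propagated through the CNOTs, and their effect is removed from all later outcomes. \emph{Stage 2} decodes $X$ errors on parity strips and $Z$ errors on flag and code strips. This determines the logical outcomes and the corrections on the kept qubits.

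\medskip\noindent\textbf{Decoding the outputs.}
The $Z$ errors of an output are not decoded in the factory. Its $X$-check record, with the propagated frames removed, becomes the first part of its matching graph in memory. We add the following to this graph, in which all ordinary edges have weight~1.
\begin{itemize}
\item For each odd $x$, there is a \emph{hub} vertex, which acts as a detector with value zero.
\item \emph{Hub edges} of weight 1 join the hubs into a path from the left boundary to the right boundary. They stand for $Z$ operators on the top line of the patch.
\item Each detector up to the first cycle after the factory has a \emph{shortcut} of weight $\ell$ to the hub with the same $x$. It stands for the vertical $Z$ string from that check to the top line.
\end{itemize}
The graph for $X$ errors starts with the first cycle after the factory, which is compared to the syndrome of the final frame. It gets hubs and shortcuts in the same way, with $x$ and $y$ exchanged. Both graphs are decoded by minimum-weight matching.

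\section{Error analysis}
\label{sec:errors}

Throughout, $D$ is large and $p_0$ is small. The symbols $A$ and $\eta$ denote positive constants, independent of $D$ and $p$, that may change from line to line.

A random set is \emph{sparse} if it contains any given $s$ elements with probability at most $q^s$, where $q=Ap^\eta$. An event is \emph{negligible} if its probability is at most $(Ap^\eta)^d$.

A union of two sparse sets is sparse even if they are dependent. Indeed, one of the two must contain half of the $s$ given elements, which has probability at most $2\cdot2^sq^{s/2}$. Moreover, each circuit fault causes $O(1)$ edges, and each edge can be caused by $O(1)$ locations. The set of edges caused by faults is therefore sparse.

\subsection{Clusters}

Regard all matching graphs of one stage as a single graph, which has at most $d^3$ edges. Let $F$ be a sparse edge set and let $C$ be its matching correction. The \emph{clusters} are the connected components of $F+C$, where edges are adjacent if they share a detector. A cluster is \emph{small} if it has fewer than $\ell$ edges, and \emph{large} otherwise. The next lemma uses the standard counting argument of Refs.~\cite{KP,Gottesman}.

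\begin{lemma}\label{lem:clusters}
\begin{enumerate}
\item[(a)] A large cluster exists with probability at most $1/(2d)$. The event that the large clusters have more than $w\ell/6$ edges in total is negligible.
\item[(b)] Assign to each connected edge set $\Gamma$ an \emph{image}, which is a set of at most $2|\Gamma|$ objects. Suppose that each object lies in the images of at most $A^s$ sets of size $s$, for every $s$. Then the union of the images of all clusters is sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a cluster to $C$ does not change the detector values. Since $C$ is minimal, at least half of each cluster lies in $F$. Given disjoint sets with $s$ edges in total are thus all clusters with probability at most $2^sq^{s/2}=\theta^s$, where $\theta=2\sqrt q$.

Each edge is adjacent to at most 10 others. By traversing a spanning tree, we see that a given edge lies in at most $100^s$ connected sets of size $s$.

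(a) Take $p_0$ so small that $100\sqrt\theta\le2^{-10}$. Since $2^\ell\ge\sqrt d$, the sum over all connected sets with at least $\ell$ edges satisfies
\[
\sum_{|\Gamma|\ge\ell}\theta^{|\Gamma|/2}\le d^3\cdot2\cdot2^{-10\ell}\le\frac1{2d}.
\]
This gives the first claim. Summing over families of disjoint large sets, the probability of a total size of at least $M$ is at most
\[
\theta^{M/2}\prod_{|\Gamma|\ge\ell}\bigl(1+\theta^{|\Gamma|/2}\bigr)\le2\theta^{M/2}.
\]
For $M=w\ell/6=\Omega(d)$, this is negligible.

(b) Suppose that the images cover a given ordered set $S$. Repeatedly select a cluster whose image contains the first object of $S$ that is not yet covered. The selected clusters are disjoint and have total size $s\ge|S|/2$. A given sequence thus occurs with probability at most $\theta^{|S|/4}\theta^{s/2}$.

For small $p_0$, the sum of $\theta^{|\Gamma|/2}$ over the choices at any one selection is at most $\sum_{s'\ge1}(A\sqrt\theta)^{s'}\le1$. By induction on the number of uncovered objects, the sum of $\theta^{s/2}$ over all sequences is at most 1. Hence $S$ is covered with probability at most $\theta^{|S|/4}$.
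\end{proof}

\subsection{From clusters to walls}

We describe $X$ errors. For $Z$ errors, exchange $X$ with $Z$, vertical patches with parity strips, rows with columns, and ``down'' with ``right''.

\medskip\noindent\textbf{Stage 1.}
On a vertical patch, the sum of the true error and the frame at time $t$ consists of $r+\hat r$ and the space-like edges of all clusters up to layer $t$. The syndrome of $r+\hat r$ consists of the checks at which a cluster has a time-like edge in cycle 1. We call these the \emph{initial points} of that cluster.

Two $X$ strings with the same syndrome act identically on $\ket{+_L}$. We may therefore replace $r+\hat r$ by $\sum_\Gamma r_\Gamma$, where $r_\Gamma$ is any string whose syndrome is the set of initial points of $\Gamma$. The residual error at time $t$ is then $\sum_\Gamma\Gamma_t$, where
\begin{equation}
\Gamma_t=r_\Gamma+(\text{space-like edges of $\Gamma$ up to layer }t).
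\end{equation}
The syndrome of $\Gamma_t$ consists of the time-like edges of $\Gamma$ at $t$. Recall that CNOTs only occur at positive multiples of $\ell$ cycles after the preparation of a patch. We choose $r_\Gamma$ in one of three ways.

\emph{$\Gamma$ is small and has initial points.} Then it has no time-like edge at cycle $\ell$ or later. We take $r_\Gamma$ to be the sum of all its space-like edges, so that $\Gamma_t=0$ for $t\ge\ell$.

\emph{$\Gamma$ is small and has no initial points.} We take $r_\Gamma=0$. Then $\Gamma_t$ has weight below $\ell$, so it is a stabilizer unless $\Gamma$ has a time-like edge at $t$. This happens for at most one CNOT time, which we say $\Gamma$ \emph{straddles}.

\emph{$\Gamma$ is large.} Its \emph{shadow} is the set of qubits on which it has space-like edges. The shadow connects all its initial points, so they can be paired up by strings inside the shadow. If their number is odd, we join the last one to the bottom boundary by a straight vertical half-line. Thus $\Gamma_t$ is a subset of the shadow, plus possibly one half-line that does not depend on $t$. We record such a half-line as a wall in the row where it starts.

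\medskip\noindent\textbf{Stage 2.}
Define the image of a small straddling cluster to be the set of edges onto which the CNOTs copy $\Gamma_t$. All other connected sets have an empty image. An image has at most $2|\Gamma|$ edges, since an error is copied to at most two sheets. A given edge lies in the image of a set of size $s$ only if that set has an edge at the same site within $s$ cycles. By Lemma~\ref{lem:clusters}(b), the union of these images is sparse.

Let $F_2$ be the sum of these images and the edges caused directly by faults in the stage-2 graphs. This set is sparse, and we define the stage-2 clusters by matching $F_2$.

Call a row \emph{touched} if it meets a large $X$-type cluster of either stage, and define touched columns using $Z$-type clusters. Consider a parity strip in an untouched row. Shadows of large clusters miss it. A half-line either misses it or crosses it completely, and in the latter case it is copied to a logical $X$. Stabilizers are copied to stabilizers. The actual detectors of this strip are therefore those of $F_2$.

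The stage-2 clusters on this strip are small. They have no open ends in time, so they amount to stabilizers. Hence the decoded outcome differs from that of the underlying error-free run only through the walls. The same holds for flags in untouched columns. Marking decoded outcomes with a hat, we obtain
\begin{align}
(\hat\mu_\beta)_i&=(\mu_\beta)_i+h_{\beta i}\cdot e_i+b_{\beta i}&&\text{in untouched rows }i,\label{eq:decX}\\
\hat\varphi_{\beta\tau j}&=\varphi_{\beta\tau j}+u_{\beta\tau j}\cdot f_{\beta j}&&\text{in untouched columns }j.\label{eq:decZ}
\end{align}
If there are no large clusters, all decoded outcomes are correct and the factory accepts. By Lemma~\ref{lem:clusters}(a), this has probability at least $1-1/d$, which proves part~2.

\subsection{Accepted runs}

Outside a negligible event, the large clusters of both stages have at most $w\ell/3$ edges in total. We assume this from now on. A cluster with $s\ge\ell$ edges spans at most $2s$ in each coordinate, so it meets at most $s/\ell+2\le3s/\ell$ rows or columns. There are thus at most $w$ walls, $w$ touched rows and $w$ touched columns.

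Suppose that the factory accepts, with solutions $\hat v$ and $\hat\lambda_\beta$. The error-free run has solutions $v_0$ and $\lambda_\beta$, and its variables are in the state $X(v_0)\ket\C$. We add the equations for the two runs and use Eqs.~\eqref{eq:decX} and~\eqref{eq:decZ}. This gives the hypotheses of Lemma~\ref{lem:walls}, with $\Delta=\hat v+v_0$, with the vectors $\hat\lambda_\beta+\lambda_\beta$, and with the touched rows and columns ignored.

For $X$ errors, fix a good row $i^*$. After the correction $X(\hat v)$, the underlying logical state is
\begin{equation}
X(\Delta)\ket\C=X(e_{i^*})\ket\C .
\end{equation}
We count $X(e_{i^*})$ as part of the error. On the code strips, it only affects strips that carry a wall. On an output, it is a full vertical line or nothing. Since $e_i$ and $e_{i^*}$ agree on the outputs for good $i$, this gives:
\begin{quote}
(X) On each output, every good row is crossed by an even number of vertical lines and half-lines.
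\end{quote}

For $Z$ errors, let $f_\beta$ be the common value of $f_{\beta j}$ on the good columns. We add a full horizontal $Z_L$ line to the initial error of each parity strip $(\beta,i)$ with $(f_\beta)_i=1$. This is allowed because $Z_L$ acts trivially on $\ket{0_L}$. It gives:
\begin{quote}
(Z) On each parity strip, every good column is crossed by an even number of horizontal lines and half-lines.
\end{quote}
In particular, the walls copy no logical error to a code strip in a good column.

\medskip\noindent\textbf{The kept qubits.}
Set aside the code strips that contain a large $X$-type cluster or lie in a column that is not good. There are at most $2w+D/20\le d/2$ of them. On each other code strip, the kept qubit can only be harmed by a small cluster, or by a fault in the final single-qubit operations.

A small $X$-type cluster is harmful only if its final residual has odd overlap with the top line. That residual is then not a stabilizer, so it has a syndrome on an open check $(x,y)$, where $x\le y+1$. The cluster also reaches the top line, so $y\le2|\Gamma|$ and $x\le2|\Gamma|+1$. It therefore lies within distance $O(|\Gamma|)$ of the kept qubit at the final time. The same holds for a harmful $Z$-type cluster, which must reach the left line and an open check with $x>y$.

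Let the image of a harmful small cluster be the index of its strip. Each index lies in at most $O(s^3)\,100^s$ images of sets of size $s$. By Lemma~\ref{lem:clusters}(b), the set of harmed strips is sparse, and it remains so when the final faults are included. It has more than $d/2$ elements with probability at most $2^nq^{d/2}$, which is negligible.

Otherwise, at most $d$ kept qubits have errors. By Sec.~\ref{sec:circuit}, the outputs then hold $\ket m^{\otimes k}$, up to the Pauli errors on their own patches.

\medskip\noindent\textbf{The output patches.}
Consider the $Z$ errors on one output. Up to stabilizers, they have three sources.
\begin{enumerate}
\item The first source consists of the faults on this patch, including those in the $N$ later cycles, and the images of small straddling clusters. These form a sparse edge set $F_{\rm sp}$.
\item The second source consists of the copied subsets of shadows. Each parity strip is coupled to this output at most once, so these contribute at most $w\ell/3$ edges.
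\item The third source consists of the copied horizontal lines and half-lines.
\end{enumerate}
Replace each full line by the whole hub path. Replace each half-line that starts inside the patch by a shortcut, followed by the hub path to the right boundary. This preserves the detector values and changes the error by a stabilizer. By (Z), the hub edges cancel in all good columns.

The second and third sources thus give an edge set $F_{\rm bad}$ of weight at most
\begin{equation}
w\ell/3+w\ell+(w+D/20)\ell<d/4 .
\end{equation}

The $X$ errors have the same form, by (X). Here the straddling clusters are those with a time-like edge in the last factory cycle, and we take their residuals $\Gamma_t$ as images. It suffices to treat $Z$ errors.

If matching fails, the sum of the error and the correction contains a simple path $\pi$ from the left boundary to the right boundary. Shortcuts do not change $x$, so $\pi$ has weight $s\ge d$. Adding $\pi$ to the correction cannot lower its weight, so at least half of the weight of $\pi$ lies in $F_{\rm sp}+F_{\rm bad}$. Therefore $\pi$ contains at least $s/2-d/4\ge s/4$ edges of $F_{\rm sp}$. For a given path, this has probability at most $2^sq^{s/4}$.

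Each vertex has at most 6 edges of weight 1 and at most $4^\ell$ shortcuts. The largest number $n_s$ of walks of weight $s$ from a vertex thus obeys
\[
n_s\le6n_{s-1}+4^\ell n_{s-\ell},
\]
which gives $n_s\le16^s$ by induction. There are at most $(N+1)d^2$ edges on the left boundary. Summing over both error types and all outputs, the failure probability is at most
\begin{equation}
2k(N+1)d^2\sum_{s\ge d}\bigl(32q^{1/4}\bigr)^s\le(N+1)(Ap^\eta)^d .
\end{equation}

Finally, we add the negligible events excluded above and divide by the acceptance probability, which is at least $1/2$. The result is again at most $(N+1)(Ap^\eta)^d$. Taking $\gamma=\eta$ and $p_0\le A^{-1/\eta}$ proves part~3. The classical processing consists of matching, linear algebra and the decoder of Lemma~\ref{lem:code}, all of which take polynomial time. This completes the proof of the theorem. \qed

\section{Conclusion}

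We have shown that a magic state in a distance-$d$ surface code can be produced in the plane for $O(d^2\log^3d)$ qubitcycles, with an error exponentially small in $d$. Since no factory can be smaller than its output, the optimal exponent of $d$ is 2. The usual $d$ rounds of syndrome measurement can be replaced by checks that are spread out in space.

Each of the three logarithms has a separate origin: the $\ell$ cycles needed to prepare a strip, the $\ell$ flag steps in a batch, and the $O(\ell)$ batches. We do not know whether any of them is necessary. It is also open whether a similar crossbar can shorten the consumption of the state. Finally, all our bounds are analytic and we have run no simulations. Whether a variant with a short distillation code is competitive at realistic distances remains to be studied.

\appendix
\section{The distillation code}
\label{app}

Asymptotically good codes with transversal $T$ gates are due to San-Jos\'e~\cite{SanJose} and to Lin, Wu and Cheng~\cite{LWC}; see also Ref.~\cite{Meiburg}. We follow their method and claim no novelty for it. We give the derivation because we need a decoder, and a length within a constant factor of every $d$.

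Let $\F$ be the field with $4096=64^2$ elements, and let $\Tr$ be its trace to $\F_2$. We use two published results besides the Riemann--Roch theorem~\cite{Stichtenoth}.
\begin{itemize}
\item For every power $g\ge64$ of 64, there is a function field over $\F$ with genus $g'\le g$ and at least $63g$ rational places~\cite{GS}.
\item The dual of the evaluation code of a Riemann--Roch space $L(G')$ has designed distance $d^*=\deg G'-2g'+2$. Given precomputed bases, it can be decoded from $\lfloor(d^*-1-g')/2\rfloor$ errors in polynomial time~\cite{SV}.
\end{itemize}

\noindent\textbf{Construction.}
Let $g$ be the least such power with $g\ge d$. Choose distinct rational places $Q_1,\dots,Q_k$, a further rational place $Q_\infty$, and a set $\mathcal P$ of $50g$ others. Put $G=6g\,Q_\infty$ and $G'=G-\sum_\sigma Q_\sigma$.

The code $\C$ has a codeword for each $F\in L(G)$ whose values at all $Q_\sigma$ lie in $\F_2$. Its entries are
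\[
z_\sigma=F(Q_\sigma),\qquad c_{P,\alpha}=\Tr(\alpha F(P))\qquad(P\in\mathcal P,\ \alpha\in\F\setminus\{0\}).
\]
Thus $n=50\cdot4095\,g$, and $\kappa=1+50\cdot4095\cdot64$ suffices. Since $\deg G'\ge5g\ge2g'-1$, every $z$ occurs. A nonzero $F$ has at most $6g$ zeros, so $|c|\ge44g>d$. This proves (ii).

\medskip\noindent\textbf{Decoding.}
For $o\in\F_2^n$, put $\bar o_P=\sum_\alpha\alpha\,o_{P,\alpha}$. Then $o\cdot c=\Tr\sum_P\bar o_PF(P)$.

Suppose that $(\zeta,o)\in\C^\perp$. The trace then vanishes for all $F\in L(G')$. As this space is $\F$-linear, $\bar o$ lies in the dual of its evaluation code. Flipping $d$ bits of $o$ changes at most $d\le g$ symbols of $\bar o$. We have $d^*-1-g'\ge2g$, so $\bar o$ can be recovered. Evaluating the trace on a function with $z$ equal to the $\sigma$th unit vector gives $\zeta_\sigma$. This proves (iii).

\medskip\noindent\textbf{Phases.}
For $x_1,\dots,x_4\in\F$, expanding the traces gives
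\[
\sum_{\alpha\ne0}\alpha^{-8}\prod_{s=1}^4\Tr(\alpha x_s)=\sum\prod_{s=1}^4x_s^{2^{i_s}}=:R(x_1,\dots,x_4),
\]
where the second sum runs over $0\le i_s\le11$ with $\sum_s2^{i_s}\equiv8\pmod{4095}$.

The sum of the four powers is at most $8192$, so it can only be $8$ or $4103$. The only way to write $4103$ with four powers of two uses $2^{12}$, which is excluded. The solutions are therefore $2+2+2+2$ and the 12 orderings of $4+2+1+1$. Hence $R$ is homogeneous of degree 8, and it equals $x_1x_2x_3x_4$ on inputs from $\F_2$.

For $F_1,\dots,F_4\in L(G)$, the function $R(F_1,\dots,F_4)$ lies in $L(8G)$. Since $\deg 8G=48g<|\mathcal P|$, the value at $Q_\sigma$ of any function in $L(8G)$ is a fixed linear combination of its values on $\mathcal P$. Call the coefficients $\omega_{\sigma P}$, and choose $\vartheta\in\F$ with $\Tr\vartheta=1$.

Let $\psi^{(\sigma)}\in\{0,1\}^{k+n}$ have the $\sigma$th unit vector as its first part, and the entries $\Tr(\vartheta\omega_{\sigma P}\alpha^{-8})$ as its second part. By the identity above, $\psi^{(\sigma)}$ has even overlap with the entrywise product of any four codewords.

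We now apply the lifting argument of Ref.~\cite{LWC} to $\psi=\psi^{(\sigma)}$. Dot products in this paragraph are over the integers, and $\star$ is the entrywise product. Let $E\supseteq\C$ be the binary span of the products of two codewords. We have
\[
\psi\cdot(v\oplus v')=\psi\cdot v+\psi\cdot v'-2\,\psi\cdot(v\star v').
\]
For $v,v'\in E$, both $\psi\cdot v$ and $\psi\cdot(v\star v')$ are even. The map $v\mapsto(\psi\cdot v)/2\bmod2$ is therefore linear on $E$. If a binary vector $\psi'$ represents this map, then $(\psi+2\psi')\cdot v\equiv0\pmod4$ on $E$. By the same identity, $v\mapsto(\psi+2\psi')\cdot v/4\bmod2$ is linear on $\C$, and is represented by some $\psi''$. Then $(\psi+2\psi'+4\psi'')\cdot v\equiv0\pmod 8$ on $\C$.

This gives $k$ relations modulo 8 that hold on all of $\C$. Their first $k$ entries form a matrix that is the identity modulo 2, and hence invertible modulo 8. Some combination of the relations therefore has all of its first $k$ entries equal to $-1$. Its remaining entries are the exponents $a_\nu$. This proves (i) and completes the proof of Lemma~\ref{lem:code}. \qed

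\end{document}
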